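\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EA}{$\exists\forall$-Triangle}
\newcommand{\FA}{$\forall\forall$-Triangle}
\newcommand{\E}{\mathbb{E}}

\title{Two Rulers and Many Kings in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices \emph{rules} a tournament if every vertex is at most two steps away from one of its members. A king is a vertex that rules alone. Finding a ruling set of constant size deterministically is known to require $\Omega(n^{4/3})$ queries.

We show that $O(n^{4/3}\log^{2/3}n)$ queries suffice to find a ruling set of size two. This determines the deterministic query complexity, up to the logarithmic factor, for every size other than one. The case of a single king remains open.

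In the RAM model, we find $k=n^{\kappa}$ kings deterministically in essentially the time of one $n\times n\times k$ matrix product. This is $n^{2+o(1)}$, and hence optimal up to the $o(1)$, for all $4\le k\le n^{0.32}$. For larger $k$ we give a matching conditional lower bound. Finally, we show that the two fine-grained reductions that Abboud, Grossman, Naor and Solomon asked about cannot be black-box.
\end{abstract}

\section{Introduction}

In a tournament on $n$ vertices, each pair of vertices is joined by one directed edge. We read $u\to v$ as ``$u$ beats $v$''. There need not be a vertex that beats all others, but some vertex always reaches all others within two steps~\cite{Landau}.

\begin{definition}[Ruling set, king]
A set $X$ of vertices \emph{rules} a tournament if every vertex can be reached from some member of $X$ by a path with at most two edges. A vertex $v$ is a \emph{king} if $\{v\}$ rules.
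\end{definition}

\paragraph*{Models:} In the query model an algorithm pays only for the edges whose direction it asks for. Shen, Sheng and Wu~\cite{SSW} placed the deterministic cost of finding a king between $\Omega(n^{4/3})$ and $O(n^{3/2})$, and the right exponent has been unknown since 2003. Their lower bound applies to ruling sets of any constant size. It has been matched only by algorithms that leave a constant fraction of the vertices unreached~\cite{BJRS,LRT,ILM} or output logarithmically many vertices~\cite{BJRS}.

In the Word-RAM model all computation is charged. This is the relevant model for finding $k\ge4$ kings, since Abboud, Grossman, Naor and Solomon~\cite{AGNS} showed that this task needs $\Omega(n^2)$ queries. They solved it in time $O(\min\{kn^2,n^\omega\})$, where $\omega$ is the matrix multiplication exponent. Their bound is optimal for constant $k$ and conditionally optimal for linear $k$. We study the following question in both models.

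\begin{center}
\textit{What does it cost to find a few vertices that rule together, or many that each rule alone?}
\end{center}

\subsection{Our Results}

Our main result is that the exponent $4/3$ is achievable, with no vertex left unreached, as soon as one extra vertex is allowed.

\begin{theorem}\label{thm:pair}
There is a deterministic algorithm that finds a ruling set of size at most two with $O(n^{4/3}\log^{2/3}n)$ queries, made in three rounds. More generally, for $2\le k\le n/2$, the deterministic query complexity of finding a ruling set of size at most $k$ is $\Omega(n^{4/3}/k^{1/3})$ and $O\big((n^{4/3}/k^{1/3})\log^{2/3}n\big)$.
\end{theorem}

The upper bound is new, and the lower bound is from~\cite{SSW,AFHN,BJRS}. The algorithm queries a sparse random-like graph and treats the answers as a zero-sum game. An optimal strategy yields a set of about $n^{2/3}$ vertices such that \emph{any} three quarters of it beat all but about $n^{2/3}$ vertices. Two vertices suffice to dominate three quarters of a set.

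We next turn to finding many kings. Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix.

\begin{theorem}\label{thm:upper}
For all fixed $\kappa\in[0,1]$ and $\varepsilon>0$ there is a deterministic algorithm that, given $k\le n^{\kappa}$, finds $k$ kings or lists all the kings if there are fewer. It runs in time $O(n^{\omega(1,1,\kappa)+\varepsilon})$.
\end{theorem}

Since $\omega(1,1,0.32)=2$~\cite{VXXZ}, finding $n^{0.32}$ kings has the same exponent as finding four. A recent preprint~\cite{OAI} raises $0.32$ to $0.465$. Also $\omega(1,1,\kappa)\le2+\kappa(\omega-2)$. So if $\omega>2$, the theorem improves polynomially on $\min\{kn^2,n^\omega\}$ for every $0<\kappa<1$.

For the lower bound, consider a tripartite graph with parts $A,B,C$. Call $a\in A$ \emph{complete} if each edge between $a$ and $C$ lies in a triangle. The \EA{} problem of~\cite{AGNS} asks whether some vertex of $A$ is complete. The \FA{} problem asks whether all of them are.

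\begin{theorem}\label{thm:reduction}
\EA{} on $n$ vertices reduces in $O(n^2)$ time to finding $k\le|C|+4$ kings in a tournament on $O(n)$ vertices. The same holds for \FA{} with $k\le|A|+|C|+4$.
\end{theorem}

Thus Theorem~\ref{thm:upper} has the optimal exponent if \EA{} with $|A|=|B|=n$ and $|C|=n^\kappa$ requires time $n^{\omega(1,1,\kappa)-o(1)}$. For $\kappa=1$ this is the hypothesis of~\cite{AGNS}. For smaller $\kappa$ it is the rectangular analogue, which we do not derive from the square case. For $\kappa\le0.32$ no hypothesis is needed.

Abboud et al.\ also asked whether \EA{} is subcubic equivalent to triangle detection, and whether finding $k$ kings reduces to \EA{}. By Theorem~\ref{thm:reduction}, the second reduction would give one from \FA{} to \EA{}. We rule out both in the black-box framework of Sheffield, Vassilevska Williams and Xi~\cite{SVX}, which we recall in Section~\ref{sec:bb}.

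\begin{theorem}[Informal]\label{thm:bb}
Even if an oracle call on $g$ vertices costs only $g^2$, each of the following randomized black-box reductions has cost $\Omega(n^3)$:
\begin{enumerate}
\item[(a)] from triangle detection to \EA{} or to \FA{};
\item[(b)] from \FA{} to \EA{}.
\end{enumerate}
\end{theorem}

\subsection{Related Work}

Ajtai, Feldman, Hassidim and Nelson~\cite{AFHN} obtained the bounds of~\cite{SSW} independently, in the setting of imprecise comparisons. Biswas, Jayapaul, Raman and Satti~\cite{BJRS} studied ruling sets as distance-two dominating sets. They extended the lower bound to size $k$ and matched it for $k=\Omega(\log n)$. They also found a vertex that reaches half of the tournament within two steps, using $O(n^{4/3})$ queries.

Lachish, Reidl and Trehan~\cite{LRT} raised this fraction to $\frac12+\frac2{17}$ at a polylogarithmic overhead. Ismaili Alaoui, Lachish and Mande~\cite{ILM} raised it to $1-\varepsilon$ with $O_\varepsilon(n^{4/3})$ queries, using sparse regularity. We take from~\cite{LRT} the plan of querying a sparse \emph{template} graph and then a small subtournament. The game that we use to choose the subtournament is a sparse, capped version of the tournament game~\cite{FR,LLL}. Our last round uses the pivot argument of~\cite{SSW}, with a set in place of a vertex. With randomization, a king can be found in $O(n)$ queries~\cite{AGNS,MPSS}.

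The recursion in Theorem~\ref{thm:upper} follows the divide and conquer method for maxima of vectors~\cite{KLP}. The construction in Theorem~\ref{thm:reduction} modifies that of~\cite{AGNS}, where all of $B$ consists of kings and $k$ is therefore linear. A connection between Orthogonal Vectors and deciding whether every vertex is a king appears in~\cite{Senge}, for quantum queries. Both quantified triangle problems have subcubic reductions \emph{to} triangle detection by~\cite{VW}. Theorem~\ref{thm:bb}(a) concerns the other direction.

\subsection{Open Problems}

We do not settle the deterministic query complexity of finding a single king. Remark~\ref{rem:one} explains where our argument needs the second vertex.

\begin{question}
Can a king be found with $n^{4/3+o(1)}$ deterministic queries, or is one ruler polynomially harder to find than two?
\end{question}

Theorem~\ref{thm:bb} leaves room for reductions that use the specific structure of unweighted triangles.

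\begin{question}
Is there a combinatorial subcubic reduction from triangle detection to finding all kings?
\end{question}

\section{Preliminaries}

The vertex set of the tournament is $V$, and $|V|=n$. We write $N[v]$ for the set consisting of $v$ and the vertices it beats, and $N[X]=\bigcup_{v\in X}N[v]$. So $X$ rules exactly when $N[N[X]]=V$. A query names two vertices and reveals which one beats the other.

\begin{definition}
A vertex $u$ \emph{covers} a vertex $v$ if $u$ beats every vertex of $N[v]$.
\end{definition}

\paragraph{Chernoff bounds.} Let $Y$ be a sum of independent indicator variables, and let $\mu\ge0$ and $t>0$. If $\E Y\le\mu$, then $\Pr[Y\ge\mu+t]\le e^{-t^2/(2\mu+t)}$. If $\E Y\ge\mu$, the same bound holds for $\Pr[Y\le\mu-t]$.

\paragraph{The minimax theorem.} If $P\subseteq\mathbb R^n$ is a nonempty polytope and $M$ is a real $n\times n$ matrix, then $\min_{p\in P}\max_{q\in P}q^{\top}Mp=\max_{q\in P}\min_{p\in P}q^{\top}Mp$.

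\paragraph{Rectangular matrix multiplication.} For fixed $a,b,c\ge0$ and $\varepsilon>0$, a Boolean product of dimensions $n^a\times n^b\times n^c$ takes deterministic time $O(n^{\omega(a,b,c)+\varepsilon})$. The function $\omega(\cdot,\cdot,\cdot)$ is convex~\cite{LR}. It satisfies $\omega(a,b,c)\ge a+b$, with equality when $c=0$.

\subsection{Preliminary Results}

The first two lemmas are standard.

\begin{lemma}\label{lem:cover}
A vertex $v$ fails to reach $u$ within two steps if and only if $u$ covers $v$. In that case $u$ has larger outdegree than $v$. Every vertex that is not a king is covered by a king.
\end{lemma}

\begin{proof}
We have $u\notin N[N[v]]$ exactly when no vertex of $N[v]$ equals or beats $u$, which means that $u$ covers $v$. In that case $N[v]\subsetneq N[u]$. Hence covering is transitive and strictly increases the outdegree. If $v$ is not a king, take a vertex of largest outdegree among those covering $v$. Nothing covers it, so it is a king.
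\end{proof}

In particular, every vertex of maximum outdegree is a king.

\begin{lemma}[Pivoting on a set]\label{lem:pivot}
Let $A\subseteq V$ and $U=V\setminus N[A]$. Every king of the subtournament on $U$ is a king of the whole tournament.
\end{lemma}

\begin{proof}
Each vertex of $U$ beats all of $A$, so it reaches all of $N[A]$ within two steps.
\end{proof}

We include a short proof of the known lower bound.

\begin{lemma}[\cite{SSW,AFHN,BJRS}]\label{lem:lower}
For $1\le k\le n/2$, a deterministic algorithm that finds a ruling set of size at most $k$ makes $\Omega(n^{4/3}/k^{1/3})$ queries in the worst case.
\end{lemma}

\begin{proof}
Answer each query in favor of the endpoint with fewer wins so far, breaking ties arbitrarily. Suppose the algorithm outputs $X$ after $q$ distinct queries. Define $N_0[\cdot]$ like $N[\cdot]$, using only the queried edges.

We first show that $N_0[N_0[X]]=V$. Suppose a vertex $z$ is missing. Direct all unqueried edges at $z$ away from $z$, and all unqueried edges between $X$ and $V\setminus X$ into $X$. These rules agree because $z\notin X$. In any resulting tournament $X$ does not reach $z$ within two steps, a contradiction. In particular $q\ge n-k\ge n/2$.

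Let $Y$ be a nonempty set and $h\ge1$ an integer. After its first $h$ wins, a vertex beats only vertices that have at least $h$ wins, and there are at most $q/h$ of those. Thus $|N_0[Y]|\le(h+1)|Y|+q/h$. Taking $h=\lceil\sqrt{q/|Y|}\,\rceil$ and using $|Y|\le2q$ gives $|N_0[Y]|\le5\sqrt{q|Y|}$. Applying this twice gives $n\le5^{3/2}q^{3/4}k^{1/4}$.
\end{proof}

\section{The Complexity of Finding Two Rulers in the Query Model}

In this section we prove Theorem~\ref{thm:pair}. Only queries are charged. We use probability to show that certain objects exist, and the algorithm finds them by exhaustive search.

We may assume that $n$ exceeds a large constant, since otherwise we can query everything. Set
\[
\Delta=\lceil10^4\ln n\rceil,\qquad s=\big\lceil(\Delta n^2)^{1/3}\big\rceil,\qquad\rho=\Delta/s .
\]
Then $\rho\le1$, $2s\le n$, and $\rho n^2\le s^2=O(n^{4/3}\log^{2/3}n)$. We will always apply the Chernoff bounds with $t=\Delta/20$ and $\mu\le2\Delta$. In that range they give a probability of at most $e^{-\Delta/1620}\le n^{-6}$.

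Let $\Gamma$ be an undirected graph on $V$ and let $X\subseteq V$. Call a vertex $z\notin X$ \emph{atypical for $X$} if its number of $\Gamma$-neighbors in $X$ differs from $\rho|X|$ by at least $\Delta/20$.

\begin{lemma}[Template]\label{lem:template}
There is a graph $\Gamma$ on $V$ with at most $s^2$ edges such that, for every set $X$ with $|X|\le2s$, fewer than $s$ vertices are atypical for $X$.
\end{lemma}

\begin{proof}
Include each pair independently with probability $\rho$. The expected number of edges is below $s^2/2$, so with probability at least $1/2$ there are at most $s^2$.

Fix $X$ with $|X|\le2s$. Since $\rho|X|\le2\Delta$, each $z\notin X$ is atypical with probability at most $2n^{-6}\le n^{-5}$. For different $z$ these events depend on disjoint sets of pairs, so they are independent. A union bound over $X$ and over sets of $s$ atypical vertices bounds the failure probability by $(n+1)^{2s}\,n^{s}\,n^{-5s}=o(1)$.
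\end{proof}

Fix such a graph $\Gamma$. A \emph{template edge} is an edge of $\Gamma$ together with its direction in the tournament. The next lemma is the main step.

\begin{lemma}[Robust domination]\label{lem:robust}
For every orientation of $\Gamma$ there is a nonempty set $S$ with $|S|\le1.05s$ and the following property. For every $A\subseteq S$ with $|A|\ge\frac34|S|$, fewer than $3s$ vertices outside $S$ receive no template edge from $A$.
\end{lemma}

\begin{proof}
We choose weights from a game, round them to a set $S$, and then apply Lemma~\ref{lem:template} to $S$ and to $S\setminus A$.

\emph{The game.} Let $M_{zx}=1$ if $z\to x$ is a template edge, $M_{zx}=-1$ if $x\to z$ is one, and $M_{zx}=0$ otherwise. Let
\[
P=\Big\{p\in[0,1]^V:\ \sum_xp_x=s\Big\}.
\]
As $M$ is skew-symmetric, $q^\top Mq=0$ for every $q$. Hence $\max_{q\in P}\min_{p\in P}q^\top Mp\le0$. By the minimax theorem, some $p\in P$ satisfies $q^\top Mp\le0$ for all $q\in P$.

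Call $z$ \emph{strong} if $(Mp)_z>0$. There are fewer than $s$ strong vertices. Otherwise the indicator vector of $s$ of them would be a point $q\in P$ with $q^\top Mp>0$.

\emph{Rounding.} Put each vertex $x$ in $S$ independently with probability $p_x$. Let $I_z$ be the number of template edges from $S$ to $z$, and $O_z$ the number from $z$ to $S$. Call $z$ \emph{lopsided} if
\[
I_z\le0.4\Delta\qquad\text{and}\qquad O_z\ge0.5\Delta .
\]
Suppose that $z$ is not strong, so that $\E O_z\le\E I_z$. If $\E I_z\ge0.45\Delta$, then $\Pr[I_z\le0.4\Delta]\le n^{-6}$. Otherwise $\E O_z\le0.45\Delta$, and then $\Pr[O_z\ge0.5\Delta]\le n^{-6}$. In both cases $z$ is lopsided with probability at most $n^{-6}$.

The size of $S$ has mean $s$ and variance at most $s$. By Chebyshev's inequality and a union bound, we can fix $S$ so that $0.95s\le|S|\le1.05s$ and every lopsided vertex is strong.

\emph{Robustness.} Let $A\subseteq S$ have size at least $\frac34|S|$, and put $B=S\setminus A$. Consider a vertex $z\notin S$ that is not strong, not atypical for $S$, and not atypical for $B$. These conditions exclude fewer than $3s$ vertices outside $S$.

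Since $z$ is not atypical for $S$,
\[
I_z+O_z>\rho|S|-\Delta/20\ge0.9\Delta .
\]
Since $z$ is not lopsided, it follows that $I_z>0.4\Delta$. On the other hand, the number of $\Gamma$-neighbors of $z$ in $B$ is less than
\[
\rho|B|+\Delta/20\le\tfrac{1.05}{4}\Delta+0.05\Delta<0.4\Delta .
\]
So some template edge from $S$ to $z$ starts in $A$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:pair} Restated]
A ruling set of size at most two can be found deterministically with $O(n^{4/3}\log^{2/3}n)$ queries in three rounds. For $2\le k\le n/2$, finding a ruling set of size at most $k$ has deterministic query complexity $\Omega(n^{4/3}/k^{1/3})$ and $O\big((n^{4/3}/k^{1/3})\log^{2/3}n\big)$.
\end{theorem}

\begin{proof}
The three rounds are as follows.
\begin{enumerate}
\item Query the edges of $\Gamma$, and choose $S$ as in Lemma~\ref{lem:robust}. The property required of $S$ depends only on these answers.
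\item Query all pairs in $S$. Let $v_1$ have maximum outdegree within $S$. Let $v_2$ have maximum outdegree within $S\setminus N[v_1]$, or let $v_2=v_1$ if that set is empty. Put $A=S\cap N[\{v_1,v_2\}]$.
\item Let $Z$ be the set of vertices outside $S$ that receive no template edge from $A$. Query all pairs in $S\cup Z$.
\end{enumerate}
Let $U=V\setminus N[A]$. Both $U$ and $A$ lie in $S\cup Z$, so the algorithm now knows $U$ and the subtournament on $U$.

If $U$ is empty, output $\{v_1,v_2\}$. This set rules because $N[N[\{v_1,v_2\}]]\supseteq N[A]=V$. If $U$ is nonempty, output a king of the subtournament on $U$. It is a king of the whole tournament by Lemma~\ref{lem:pivot}.

In any tournament, a vertex of maximum outdegree is beaten by fewer than half of the vertices. Hence $|S\setminus A|\le|S|/4$, and Lemma~\ref{lem:robust} gives $|Z|<3s$. The number of distinct queries is at most
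\[
s^2+\tfrac12(4.05s)^2<10s^2=O(n^{4/3}\log^{2/3}n).
\]

For general $k$, split $V$ into $\lfloor k/2\rfloor$ parts of size $O(n/k)$. Run the algorithm on each part and output the union of the results. This takes $O\big(k(n/k)^{4/3}\log^{2/3}n\big)$ queries. The lower bound is Lemma~\ref{lem:lower}.
\end{proof}

\begin{remark}\label{rem:one}
The game guarantees that roughly half or more of the template edges between $S$ and a typical vertex point to that vertex. The robustness step therefore needs $A$ to be noticeably more than half of $S$. If the subtournament on $S$ is nearly regular, no single vertex supplies such a set. This is the only place where $v_2$ is needed.
\end{remark}

\section{The Complexity of Finding Many Kings in the RAM Model}

We now charge for all computation, and prove Theorems~\ref{thm:upper}, \ref{thm:reduction} and~\ref{thm:bb} in turn.

\subsection{Upper Bound}

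By Lemma~\ref{lem:cover}, it is enough to test each vertex against the kings. If we knew the kings in advance, this would be a single $n\times n\times k$ product. We discover them in order of outdegree instead. This splits the work into many smaller products, and convexity bounds their total cost.

\begin{theorem}[Theorem~\ref{thm:upper} Restated]
Fix $\kappa\in[0,1]$ and $\varepsilon>0$. For $k\le n^\kappa$, one can find $k$ kings, or all the kings if there are fewer, in deterministic time $O(n^{\omega(1,1,\kappa)+\varepsilon})$.
\end{theorem}

\begin{proof}
Sort the vertices by nonincreasing outdegree in $O(n^2)$ time. Initially no vertex is marked. We run the following procedure on the whole list and halt as soon as $k$ kings have been reported.

\medskip
\noindent$\textsc{Scan}(I)$, for an interval $I$ of the list:
\begin{enumerate}
\item If $I$ is a single vertex, report it if it is unmarked, and return.
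\item Split $I$ as evenly as possible into a left part $L$ and a right part $R$. Run $\textsc{Scan}(L)$, and let $K_L$ be the set of vertices it reports.
\item If $K_L\ne\emptyset$, mark every vertex of $R$ that is covered by a vertex of $K_L$.
\item Run $\textsc{Scan}(R)$.
\end{enumerate}

\emph{Correctness.} We claim that when $\textsc{Scan}(I)$ starts, a vertex of $I$ is marked exactly if it is covered by a king that precedes $I$, and that the call reports the kings in $I$ in order. By Lemma~\ref{lem:cover}, a vertex is a king if and only if no earlier king covers it. This handles a single vertex. For a longer interval, the condition on marks passes directly to $L$. By induction $K_L$ is the set of kings in $L$, so Step~3 establishes the condition for $R$.

\emph{Running time.} A vertex $u$ fails to cover $v$ exactly when some $w$ has $w\in N[v]$ and $u\in N[w]$. So Step~3 is a Boolean product of dimensions $|R|\times n\times|K_L|$. All the work outside these products takes $O(n^2)$ time.

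Group the products by their recursion depth $i\ge0$ and by the integer $j\ge0$ for which
\[
k/2^{j+1}<|K_L|\le k/2^j .
\]
Since $|K_L|\ge1$, we have $2^j\le k$, and there are $O(\log^2n)$ groups. At depth $i$ there are at most $2^i$ calls, each on at most $\lceil n/2^i\rceil$ vertices. Their sets $K_L$ are disjoint and have total size at most $k$, so at most $2^{j+1}$ of them belong to a given $j$.

Write $2^{\min\{i,j\}}=n^\tau$, so that $0\le\tau\le\kappa$. The group then has at most $2n^\tau$ products, each of dimensions at most $\lceil n^{1-\tau}\rceil\times n\times n^{\kappa-\tau}$. Consider
\[
h(\tau)=\tau+\omega(1-\tau,\,1,\,\kappa-\tau).
\]
This function is convex on $[0,\kappa]$. Its values at the endpoints are $h(0)=\omega(1,1,\kappa)\ge2$ and $h(\kappa)=\kappa+(2-\kappa)=2$. Therefore $h(\tau)\le\omega(1,1,\kappa)$ on the whole interval.

To use only finitely many multiplication algorithms, round $\tau$ down to a multiple $\tau'$ of $\varepsilon/3$ and pad the matrices. The group then costs $O(n^{h(\tau')+2\varepsilon/3})$. Summing over the groups proves the theorem.
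\end{proof}

\subsection{Conditional Lower Bound for Every Number of Kings}

To get hardness for small $k$, we need a tournament in which the large part $B$ contributes no kings. One extra vertex that covers all of $B$ achieves this.

\begin{theorem}[Theorem~\ref{thm:reduction} Restated]
An $n$-vertex instance of \EA{} reduces in $O(n^2)$ time to deciding whether a tournament on $O(n)$ vertices has at least $k$ kings, where $k\le|C|+4$. The same holds for \FA{} with $k\le|A|+|C|+4$.
\end{theorem}

\begin{proof}
We may assume that $A$ and $C$ are nonempty. By duplicating at most one vertex in each, we may also assume that their sizes are odd.

For each $a\in A$ add a vertex $a'$, adjacent to $a$ and to the non-neighbors of $a$ in $C$. Let $B^*$ consist of $B$ and these new vertices. Then $a$ is complete in the original graph if and only if it has a common neighbor in $B^*$ with every $c\in C$.

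Define a tournament on $A\cup B^*\cup C\cup\{x,y\}$ as follows.
\begin{itemize}
\item On each of $A$ and $C$, arrange the vertices in a cycle and let each beat the next half of the others. Orient the edges inside $B^*$ arbitrarily.
\item For $a\in A$, $b\in B^*$ and $c\in C$, let $a\to b$ exactly when $a$ and $b$ are adjacent, and let $b\to c$ exactly when $b$ and $c$ are adjacent.
\item Every vertex of $C$ beats every vertex of $A$.
\item The vertex $x$ beats $B^*\cup\{y\}$ and is beaten by $A\cup C$.
\item The vertex $y$ beats $A\cup B^*\cup C$.
\end{itemize}
The subtournaments on $A$ and on $C$ are regular, so each of their vertices is a king of its own subtournament. We now identify the kings of the whole tournament.

No vertex of $B^*$ is a king, because $y$ covers it. The vertex $x$ is a king through $y$. The vertex $y$ is a king, since it beats everything except $x$ and reaches $x$ through $A$.

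Each vertex of $A\cup C$ reaches its own part within two steps, beats $x$, and reaches $B^*\cup\{y\}$ through $x$. The vertices of $C$ also beat $A$, so they are all kings. Finally, the in-neighbors of a vertex $c\in C$ lie in $B^*\cup C\cup\{y\}$, and a vertex $a\in A$ beats nothing in $C\cup\{y\}$. So $a$ reaches $c$ within two steps exactly when they have a common neighbor in $B^*$. Hence $a$ is a king if and only if it is complete.

The number of kings is thus $|C|+2$ plus the number of complete vertices. Take $k=|C|+3$ for \EA{} and $k=|A|+|C|+2$ for \FA{}. The stated bounds on $k$ account for the duplicated vertices.
\end{proof}

\subsection{Separations Under Black-Box Reductions}\label{sec:bb}

We use the following form of the model of~\cite{SVX}. The edges of a tripartite graph carry labels, and there is a ternary relation $R$ on labels. A triangle \emph{counts} if the labels of its $AB$, $BC$ and $AC$ edges, in this order, form a triple in $R$. Triangle detection, \EA{} and \FA{} are defined with respect to the triangles that count.

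A \emph{black-box reduction} receives a labelled graph but is not told $R$. It may call an oracle for the target problem on any labelled tripartite graphs it likes, adaptively and with repeated labels. It must be correct with probability at least $2/3$ for every input and every $R$. We charge $g^2$ for a call on $g$ vertices and nothing for other work. The \emph{cost} is the worst-case total charge. To allow gadgets such as the vertices $a'$ above, we also give the reduction a special label $\top$, with the promise that every triple containing $\top$ lies in $R$.

\begin{theorem}[Theorem~\ref{thm:bb} Restated]
On inputs with $n$ vertices in each part:
\begin{enumerate}
\item[(a)] Every black-box reduction from triangle detection has cost $\Omega(n^3)$, even if its oracle lists all the complete vertices of the queried graph.
\item[(b)] Every black-box reduction from \FA{} to \EA{} has cost $\Omega(n^3)$.
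\end{enumerate}
\end{theorem}

\begin{proof}
In both parts the input is the complete tripartite graph, with distinct labels other than $\top$. We identify its $n^3$ triangles with their label triples and call this set $\mathcal T$. The relation $R$ consists of the triples containing $\top$ together with a hidden set $R_0\subseteq\mathcal T$.

\medskip
\emph{Part (a).} Fix the random bits and run the reduction with $R_0=\emptyset$. Consider a call on $g$ vertices. For each vertex $a$ in its first part that is not complete, choose an edge $ac$ that lies in no counting triangle. Flag the label triples of the at most $g$ triangles on that edge. The call flags at most $g^2$ triples.

If $\theta\in\mathcal T$ is never flagged, then the run with $R_0=\{\theta\}$ gets the same answers and has the same output. The correct outputs of the two runs differ. So for every $\theta$, the probability over the random bits that $\theta$ is flagged is at least $1/3$. The cost is therefore at least $n^3/3$.

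\medskip
\emph{Part (b).} Suppose that the cost is at most $n^3/2000$ and $n$ is large. For each pair $(a,c)$ of the input, choose $b$ uniformly and independently, and put the triangle $(a,b,c)$ in $R_0$. The correct output is yes. It becomes no if any one of the $n^2$ members of $R_0$ is deleted.

For a call answered yes, a \emph{certificate} is a complete vertex together with one counting triangle on each of its edges to the third part. We will choose one certificate for each such call. A member of $R_0$ is \emph{used} if it is the label triple of a triangle in a chosen certificate. Deleting an unused member changes no answer, since a deletion cannot turn a no into a yes. By correctness, each member is used with probability at least $1/3$. So the expected number of used members is at least $n^2/3$. We show that it is smaller.

Say that a call is \emph{large} if it has more than $n/200$ vertices, and \emph{small} otherwise. There are at most $20n$ large calls. Choose their certificates arbitrarily. A certificate for a large call on $g$ vertices has at most $g\le200g^2/n$ triangles. Thus the large calls use at most $n^2/10$ members in total.

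We answer the small calls by \emph{probes}. A probe asks whether a triple of $\mathcal T$ lies in $R_0$, and it is a \emph{hit} if so. No probe is repeated, and triples outside $\mathcal T$ need no probe. To answer a call, take each vertex $a$ of its first part and go through its edges $ac$:
\begin{itemize}
\item If a triangle on $ac$ is already known to count, move to the next edge.
\item Otherwise probe the triples on $ac$ until there is a hit. If there is none, then $a$ is not complete, and we move to the next vertex.
\end{itemize}
If the answer is yes, this procedure gives a certificate whose members of $R_0$ are all hits. We choose that certificate.

Each edge on which we probe takes at most $g$ probes, and it either gives a new hit or ends the work on its vertex $a$. So a small call with $h$ new hits makes at most $g^2+gh$ probes. There are at most $n^2$ hits in the whole run. Hence the total number of probes is at most
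\[
D=\left\lfloor\frac{n^3}{2000}+\frac n{200}\cdot n^2\right\rfloor\le0.0055\,n^3 .
\]

Fix the random bits, and fix a string of $20n$ bits to serve as the answers to the large calls. The simulation, cut off if it exceeds any of the bounds above, is now a deterministic decision tree with at most $D$ probes. Let $W=\lceil n^2/10\rceil$. The positions of the first $W$ hits in the sequence of probes determine the path in this tree up to the last of them. They therefore determine $W$ distinct triples that must all lie in $R_0$, an event of probability at most $n^{-W}$. So the tree makes at least $W$ hits with probability at most
\[
\binom DWn^{-W}\le\Big(\frac{eD}{Wn}\Big)^W\le(0.055e)^W\le2^{-W}.
\]
The actual run follows one of these $2^{20n}$ trees. It thus makes at least $W$ hits with probability at most $2^{20n-W}=o(1)$.

The expected number of used members is therefore at most $n^2/10+n^2/10+o(n^2)<n^2/3$, a contradiction.
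\end{proof}

\end{document}
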